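\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
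\newcommand{\PW}{\mathcal{P}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\HG}{\mathcal{H}_\Gamma}
\newcommand{\AG}{\mathcal{A}_\Gamma}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fQ}{\mathfrak{Q}}

\title{A Diophantine criterion for the Ehrenpreis-Malgrange type theorem for linear differential equations with constant coefficients and arbitrary lags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear difference-differential equations with constant coefficients whose lags are arbitrary vectors of $\R^n$. To each finite complex of such operators we attach finitely many entire functions. We prove that the complex is exact on smooth or holomorphic functions on a convex set if and only if these functions satisfy a lower bound. The same bound decides whether the compatibility conditions of a given system suffice for its solvability. It holds for all formally exact complexes over a ring of operators precisely when the ring has transcendence degree at most one over the differential operators. The theorem of Matsubara-Heo on commensurate time lags is a special case.
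\end{abstract}

\section{Introduction}

Ehrenpreis' fundamental principle has two well-known consequences for a system of linear partial differential equations with constant coefficients on a convex open set (\cite{Eh}, \cite{Ho}, \cite{P}). The system is solvable whenever its right-hand side satisfies the compatibility conditions, and the exponential polynomial solutions of the homogeneous system are dense. In this paper we determine when the first of these survives in the presence of difference operators.

Fix a finitely generated subgroup $\Gamma\subset\R^n$ with a $\Z$-basis $\lambda_1,\dots,\lambda_g$. It need not be discrete. We identify operators with their symbols, so that $z_j$ stands for $\partial/\partial x_j$ and $e^{\lambda z}$ for the shift $u(x)\mapsto u(x+\lambda)$. Put
\begin{align}
\AG&=\C[z_1,\dots,z_n,e^{\pm\lambda_1z},\dots,e^{\pm\lambda_gz}],\\
\HG&=\{p/q\mid p\in\AG,\ q\in\C[z]\setminus\{0\},\ p/q\text{ is entire}\}.
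\end{align}
These are the rings of $D\Delta$-operators and of generalized $D\Delta$-operators with lags in $\Gamma$. Let $\FF$ be $C^\infty$, $\OO$, or the sheaf $\mathcal{B}$ of hyperfunctions. A nonempty open convex subset $\Omega$ of $\R^n$ (of $\C^n$ if $\FF=\OO$) is called \emph{admissible} if $\Omega+\Gamma=\Omega$. Then $\HG$ acts on $\FF(\Omega)$ (see \S\ref{condition}), and also on the space $\mathbf{E}=\bigoplus_{a\in\C^n}\C[x]e^{ax}$ of exponential polynomials.

The case $\Gamma=\Z\mathbf{e}_1$ is that of commensurate time lags. The corresponding ring $\mathcal{H}=\mathcal{H}_{\Z\mathbf{e}_1}$ was introduced by H.~Gl\"using-L\"uer\ss en for $n=1$ (\cite{GL}). For general $n$, S.-J.~Matsubara-Heo proved the following Ehrenpreis-Malgrange type theorem.

\begin{thm}[{\cite[Theorem 1.2, Proposition 3.3]{MH}}]\label{MHthm}
Let $R=\mathcal{H}$, let $\Omega$ be admissible, let $\PP$ be an $r_1\times r_0$ matrix over $R$, and put $M=R^{1\times r_0}/R^{1\times r_1}\PP$.
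\begin{enumerate}
\item $\Ext^i_R(M,\FF(\Omega))=0$ for all $i>0$.
\item For $\FF=C^\infty,\OO$, the solutions of $\PP\mathbf{u}=0$ in $\mathbf{E}^{r_0}$ are dense among those in $\FF(\Omega)^{r_0}$.
\end{enumerate}
\end{thm}

For any ring $R$ of operators, the vanishing of $\Ext^1_R(M,\FF(\Omega))$ means that $\PP\mathbf{u}=\mathbf{f}$ is solvable as soon as
\begin{equation}\label{compat}
\mathbf{q}\mathbf{f}=0\quad\text{for every }\mathbf{q}\in R^{1\times r_1}\text{ with }\mathbf{q}\PP=0.
\end{equation}
With two independent lags this may fail because of Liouville numbers (\cite[pp.~319--320]{Eh}, \cite[Example 5.1]{MH}). An extension of Theorem \ref{MHthm} to general $\Gamma$ must therefore involve an arithmetic condition. We shall find one that is both necessary and sufficient.

Let $\FF=C^\infty$ or $\OO$. A \emph{weight} for $\FF(\Omega)$ is a function
\begin{equation}
\phi(z)=h_K(z)+C\log(2+|z|),\qquad h_K(z)=\max_{x\in K}\Real(xz),
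\end{equation}
where $K\subset\Omega$ is nonempty and compact and $C\geq0$. A function $m:\C^n\to[1,\infty)$ is a \emph{multiplier} if, for each weight $\phi$, the function $\phi+\log m$ is majorized by a weight. For $C^\infty(\R^n)$ this means $m\leq(2+|z|)^Ce^{C|\Real z|}$ for some $C$. For $\OO(\C^n)$ it means $m\leq e^{C(1+|z|)}$. The function
\begin{equation}
\rho(z)=(2+|z|)\exp\bigl(|\Real\lambda_1z|+\dots+|\Real\lambda_gz|\bigr)
\end{equation}
is a multiplier for every admissible $\Omega$.

A \emph{complex} $\PP_\bullet$ over a ring $R$ is a finite sequence of $r_k\times r_{k-1}$ matrices $\PP_k$ $(1\leq k\leq l)$ over $R$ with $\PP_{k+1}\PP_k=0$. We say that it is \emph{exact on} a module $X$ if
\begin{equation}
X^{r_0}\xrightarrow{\PP_1\cdot}X^{r_1}\xrightarrow{\PP_2\cdot}\cdots\xrightarrow{\PP_l\cdot}X^{r_l}\to0
\end{equation}
is exact. If $\PP_\bullet$ defines a free resolution of $M$, this says that $\Ext^i_R(M,X)=0$ for all $i>0$.

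In \S\ref{condition} we attach to each complex over $\HG$ a finite tuple $\Delta$ of elements of $\HG$. Its members are products of minors of matrices formed from the Taylor coefficients of the minors of the $\PP_k$. It does not depend on $\FF$ or $\Omega$, and the complex is exact on $\mathbf{E}$ if and only if $\Delta$ has no zero. Our main theorem is the quantitative counterpart of this fact.

\begin{thm}\label{main}
Let $\Gamma$ be arbitrary, let $\Omega$ be admissible, and let $\PP_\bullet$ be a complex over $\HG$.
\begin{enumerate}
\item Let $\FF=C^\infty$ or $\OO$. Then $\PP_\bullet$ is exact on $\FF(\Omega)$ if and only if
\begin{equation}\label{D}\tag{D}
|\Delta(z)|\geq1/m(z)\ \text{ on }\C^n\text{ for some multiplier }m.
\end{equation}
In this case the exponential polynomial solutions of $\PP_1\mathbf{u}=0$ are dense among the solutions in $\FF(\Omega)^{r_0}$.
\item Let $\FF=C^\infty$ or $\OO$, and suppose that $\PP_\bullet$ is a free resolution over $\AG$ of a module $M$. Then \eqref{D} is also equivalent to the single identity $\Ext^1_{\AG}(M,\FF(\Omega))=0$.
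\item If for each $\varepsilon>0$ there is an $A$ with $|\Delta(z)|\geq\rho(z)^{-A}e^{-\varepsilon|z|}$, then $\PP_\bullet$ is exact on $\mathcal{B}(\Omega)$.
\end{enumerate}
\end{thm}

Every matrix over the Laurent polynomial ring $\AG$ begins a finite free resolution. Thus (2) characterizes, among all systems of $D\Delta$-equations, those for which \eqref{compat} with $R=\AG$ suffices for solvability. The next theorem tells exactly when no arithmetic is needed.

\begin{thm}\label{trdeg}
For a ring $R$ with $\C[z]\subset R\subset\HG$ the following are equivalent.
\begin{enumerate}
\item $R$ has transcendence degree at most one over $\C[z]$.
\item Every complex over $R$ which is exact on $\mathbf{E}$ is exact on $\FF(\Omega)$, for $\FF=C^\infty,\OO,\mathcal{B}$ and all admissible $\Omega$.
\item The same holds for one $\FF\in\{C^\infty,\OO\}$ and one admissible $\Omega$.
\end{enumerate}
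\end{thm}

So the relevant number is that of algebraically independent operators, and there may be any number of independent lags. For instance, Theorem \ref{trdeg} applies to $\C[z,\mu]$ for any single $\mu\in\AG$, such as the discrete Laplacian of $\Z^n$. It also gives a new proof of Theorem \ref{MHthm}, and extends it to rings with incommensurate time lags.

\begin{cor}\label{lags}
Let $\mu=\sum_jp_j(z_1)e^{a_jz_1}$ be a finite sum with polynomials $p_j$ and arbitrary real $a_j$, and assume that $\mu$ is not a polynomial. If $\Omega+\R\mathbf{e}_1=\Omega$, both assertions of Theorem \ref{MHthm} hold for
$R=\bigl(\C(z_1)[\mu]\cap\OO(\C)\bigr)[z_2,\dots,z_n]$.
\end{cor}

As usual, sufficiency comes down to a division with bounds. We obtain it by studying the complex ``at infinity'', over a field of asymptotic numbers. Necessity requires us to turn a formal cycle at infinity into a global approximate cycle. The essential step here is a flatness theorem for $\HG$, which rests on Ax's theorem \cite{Ax}.

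We now describe earlier work. Berenstein and Taylor \cite{BT} gave a sufficient condition, that of slow decrease, for division by complete intersections of convolution operators. It was applied to pairs of $D\Delta$-equations in the plane with commensurable lags in \cite{BTY}. Berenstein and Yger treated further classes of ideals generated by exponential polynomials and explained their connection with transcendental number theory (\cite{BY1}, \cite{BY2}). The proof of Theorem \ref{MHthm} in \cite{MH} combines an estimate from \cite{BY2} with residue currents. For the ring theoretic approach and incommensurate delays see \cite{BO} and \cite{GVZ}. Condition \eqref{D} has the form of H\"ormander's condition for the B\'ezout identity \cite{Ho2}, so Theorem \ref{main} reduces the exactness of an arbitrary complex to that classical situation.

Several of our tools are borrowed. The asymptotic fields are a variant of Robinson's (\cite{LR}), and the minors defining $\Delta$ are close to the multiplicity operators of Gabrielov and of Binyamini and Novikov (\cite{BN}). The gluing argument is H\"ormander's cohomology with bounds, and the passage to hyperfunctions is Komatsu's (\cite{Ko}), as in \cite{MH}.

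Three questions are left open. We do not decide whether \eqref{D} holds whenever $\Delta$ has no zero and the lags and coefficients are algebraic; this is an arithmetic problem of the kind raised in \cite{BY1}. For hyperfunctions we prove sufficiency only. Finally, we give no criterion for those $\HG$-modules which have no finite free resolution.

The paper is organized as follows. Section \ref{ring} contains the flatness theorem. In Section \ref{condition} we construct $\Delta$ and interpret \eqref{D} algebraically. Division with bounds is proved in Section \ref{division}, and Theorem \ref{main} in Section \ref{EM}. In Section \ref{one} we prove Theorem \ref{trdeg} and Corollary \ref{lags}, and answer a question of \cite{MH} on faithful flatness.

\section{Ring $\HG$}\label{ring}

The ring $\HG$ is stable under differentiation and translation. For each polynomial $q\neq0$ there is a constant $C_q$ such that
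\begin{equation}\label{malgrange}
|h(z)|\leq C_q\sup_{|\zeta-z|\leq1}|q(\zeta)h(\zeta)|\qquad(h\in\OO(\C^n),\ z\in\C^n).
\end{equation}
This is the Ehrenpreis-Malgrange division lemma. It shows that each element of $\HG$ is bounded by a power of $\rho$.

We recall two known theorems. For a tuple $f=(f_1,\dots,f_s)$ in a commutative ring $R$ and an $R$-module $X$, let $H^j(f;X)$ be the cohomology of the Koszul complex $\Kos^j(X)=\bigwedge^jR^s\otimes X$ with differential $f\wedge$. For a complex $\PP_\bullet$ put $e_k=r_k-r_{k+1}+r_{k+2}-\cdots$, and let $f^{(k)}$ be the tuple of minors of $\PP_k$ of size $e_k$. It is read as $1$ if $e_k\leq0$ and as $0$ if $e_k$ is too large. We write $\PP_\bullet\otimes X$ for
\[
0\to X^{1\times r_l}\xrightarrow{\times\PP_l}\cdots\xrightarrow{\times\PP_1}X^{1\times r_0}
\]
and call it \emph{acyclic} if this sequence is exact.

\begin{thm}[Buchsbaum-Eisenbud, Northcott; {\cite[Theorem 9.1.6]{BH}}]\label{BE}
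For any $R$ and $X$, the complex $\PP_\bullet\otimes X$ is acyclic if and only if $H^j(f^{(k)};X)=0$ for all $j<k$ and $1\leq k\leq l$.
\end{thm}

If $X$ is a Noetherian Cohen-Macaulay $R$-algebra, the condition says that $f^{(k)}$ generates an ideal of height at least $k$ in $X$. The unit ideal has height $\infty$.

\begin{thm}[{\cite[Theorem 3]{Ax}}]\label{Axthm}
Consider a field of characteristic zero with derivations $D_j$ and common field of constants $\K$. Let $y_i,w_i$ $(1\leq i\leq p)$ be nonzero elements with $D_jw_i=w_iD_jy_i$, the $y_i$ being $\mathbb{Q}$-linearly independent modulo $\K$. Then $\trdeg_\K\K(y,w)\geq p+\rank(D_jy_i)$.
\end{thm}

Let $\K\supset\C$ be an algebraically closed field, and put
\[
\Lambda=\K[t_1,\dots,t_n]_{(t)},\qquad\hL=\K[[t_1,\dots,t_n]].
\]
The residue field of a prime ideal $\fp$ is denoted by $k(\fp)$. For a prime $\fp\subset\Lambda$, the subgroup $\{\lambda\in\Gamma\mid\lambda t\in\fp\}$ is a direct summand of $\Gamma$. We denote a complement by $\Gamma'$.

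\begin{lem}\label{height}
Let $\fQ\subset\hL$ be a prime, let $\fp=\fQ\cap\Lambda$, and let $\mathfrak{q}$ be the kernel of the map $k(\fp)[\Gamma']\to k(\fQ)$ sending $\lambda$ to $e^{\lambda t}$. Then $\hgt\mathfrak{q}\leq\hgt\fQ-\hgt\fp$. In particular, $\mathfrak{q}=0$ if $\fQ$ is minimal over $\fp\hL$.
\end{lem}

\begin{proof}
Put $d=n-\hgt\fQ$. The ring $\hL/\fQ$ is finite over $\K[[u_1,\dots,u_d]]$ for suitable linear forms $u_j$ in $t$. The $\partial/\partial u_j$ extend to derivations $D_j$ of $k(\fQ)$ with field of constants $\K$. They map $\hL/\fQ$ into a finitely generated module, so they obey the chain rule for power series. The matrix $(D_jt_i)$ has rank $d$.

Apply Theorem \ref{Axthm} to $y=\lambda t$ and $w=e^{\lambda t}$, where $\lambda$ runs over a basis of $\Gamma'$. Then adjoin the $t_i$ one at a time. Whenever the rank of the matrix of derivatives increases, so does the transcendence degree. Hence
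\[
(n-\hgt\fp)+\rank\Gamma'-\hgt\mathfrak{q}=\trdeg_\K\K(t,e^{\Gamma't})\geq\rank\Gamma'+d,
\]
the middle term being computed in $k(\fQ)$.
\end{proof}

\begin{thm}\label{flat}
Let $G=\hL\cap\sum_{\lambda\in\Gamma}\K(t)e^{\lambda t}$. Then $G$ is generated as a $\Lambda$-module by the Taylor series at $0$ of the elements of $\HG$, and $\hL$ is flat over $G$.
\end{thm}

\begin{proof}
\underline{Step 1.} \emph{Description of $G$.} Let $U_0=\C[t,s][(s-\lambda t)^{-1}\mid\lambda\in\Gamma]$, where $s$ is a new variable. For $u\in U_0$ put
\[
\operatorname{res}u=\frac{1}{2\pi\sqrt{-1}}\oint u(t,s)e^s\,ds,
\]
the integral being taken over a large circle. This is entire in $t$, and it belongs to $\HG$ by the residue theorem. Put $U=\Lambda\otimes_{\C[t]}U_0$ and $H=U/(\partial_s+1)U$. We obtain a $\Lambda$-linear map $\operatorname{res}:H\to\hL$.

Let $\fp\subset\Lambda$ be a prime. Partial fractions show that $\partial_s+1$ is injective on $U\otimes k(\fp)$, and that its cokernel has the basis $(s-\lambda t)^{-1}$, $\lambda\in\Gamma'$. Since $U$ is flat over $\Lambda$, the injectivity gives $\Tor_1^\Lambda(H,\Lambda/\fp)=0$ for all $\fp$. Thus $H$ is flat.

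The map $\operatorname{res}$ sends the above basis to the $e^{\lambda t}$. These are linearly independent in $\hL\otimes k(\fp)$ by Lemma \ref{height}. As $H/\fp H$ is torsion free over $\Lambda/\fp$, the map $H/\fp H\to\hL/\fp\hL$ is injective for every $\fp$. Consequently $H\subset\hL$, and $\hL/H$ is flat, hence torsion free. Since $H\otimes\K(t)=\sum\K(t)e^{\lambda t}$, we conclude that $H=G$. This proves the first assertion. It also shows that $G$ is flat over $\Lambda$ and that $G\otimes k(\fp)=k(\fp)[\Gamma']$.

\underline{Step 2.} \emph{Flatness on the fibres.} The formal fibre $\hL\otimes k(\fp)$ is Cohen-Macaulay (\cite[\S23]{Mat}), and its prime corresponding to $\fQ$ has height $\hgt\fQ-\hgt\fp$. By Lemma \ref{height}, the height of an ideal of $k(\fp)[\Gamma']$ does not drop when the ideal is extended to $\hL\otimes k(\fp)$. By Theorem \ref{BE}, finite free resolutions over the Laurent polynomial ring $k(\fp)[\Gamma']$ remain acyclic after this extension. Hence $\hL\otimes k(\fp)$ is flat over $G\otimes k(\fp)$.

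\underline{Step 3.} \emph{Conclusion.} Call a $G$-module $X$ good if $\Tor_i^G(X,\hL)=0$ for all $i>0$. Suppose that some module is not good. Choose an ideal $\fp\subset\Lambda$ maximal among those which annihilate such a module $X$. If $ab\in\fp$ with $a,b\notin\fp$, then $aX$ and $X/aX$ would be good, and so would $X$. Thus $\fp$ is prime.

The kernel and cokernel of $X\to X'=X\otimes_\Lambda k(\fp)$ are directed unions of modules annihilated by larger ideals, so they are good. Since $G$ and $\hL$ are flat over $\Lambda$, Step 2 gives
\[
\Tor_i^G(X',\hL)=\Tor_i^{G\otimes k(\fp)}(X',\hL\otimes k(\fp))=0\qquad(i>0).
\]
Hence $X$ is good, a contradiction.
\end{proof}

\section{Asymptotic points and the condition (D)}\label{condition}

Fix $\FF\in\{C^\infty,\OO\}$ and an admissible $\Omega$. Weights are plurisubharmonic and Lipschitz, and there is an increasing sequence of weights which is cofinal among all of them. Products of multipliers are multipliers, and so is $z\mapsto\sup_{|\zeta-z|\leq C}m(\zeta)$ for a multiplier $m$.

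Let $\PW$ be the space of entire functions bounded by $e^\phi$ for some weight $\phi$. By the theorems of Paley-Wiener-Schwartz and Ehrenpreis-Martineau, $T\mapsto\langle T,e^{xz}\rangle$ identifies the dual of $\FF(\Omega)$ with $\PW$, equipped with its inductive limit topology. The action of $\HG$ on $\FF(\Omega)$ is the transpose of multiplication on $\PW$. It commutes with restriction, and it passes to hyperfunctions through their defining functions. It preserves $\C[x]e^{ax}$, whose algebraic dual is the $\HG$-module $\C[[z-a]]$.

\begin{defn}
An \emph{asymptotic point} consists of points $z_\nu\in\C^n$, positive numbers $T_\nu\to\infty$, and a free ultrafilter on the set of indices $\nu$, with the following property. For each $\delta>0$ there is a weight $\phi$ such that every weight $\psi$ satisfies
\begin{equation}\label{saturated}
\psi(z_\nu)\leq\phi(z_\nu)+\delta T_\nu\quad\text{for almost all }\nu.
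\end{equation}
Here ``almost all'' refers to the ultrafilter. A sequence $c_\nu$ is \emph{moderate} if, for each $\delta>0$, one has $|c_\nu|\leq e^{\delta T_\nu}$ for almost all $\nu$. It is \emph{negligible} if, for some $\varepsilon>0$, one has $|c_\nu|\leq e^{-\varepsilon T_\nu}$ for almost all $\nu$.
\end{defn}

Constant sequences $z_\nu=a$ give asymptotic points. From now on, statements involving $\nu$ are meant for almost all $\nu$.

\begin{lem}\label{test}
A function $m:\C^n\to[1,\infty]$ is a multiplier if and only if $m(z_\nu)$ is moderate at every asymptotic point.
\end{lem}

\begin{proof}
Necessity follows from \eqref{saturated} with $\psi\geq\phi+\log m$. Conversely, suppose that $\phi_0+\log m$ is not majorized by any weight. Take an increasing cofinal sequence of weights $\phi_\nu\geq\phi_0+\nu$, and points $z_\nu$ such that
\[
\log m(z_\nu)>T_\nu:=\phi_\nu(z_\nu)-\phi_0(z_\nu).
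\]
Along any free ultrafilter, the limits $\lim_\nu(\phi_j-\phi_0)(z_\nu)/T_\nu$ lie in $[0,1]$ and increase with $j$. They converge, so \eqref{saturated} holds with $\phi=\phi_j$ for large $j$. At this asymptotic point $m(z_\nu)$ is not moderate.
\end{proof}

Given an asymptotic point, let $\K$ be the ring of moderate sequences modulo negligible ones. It is a field containing $\C$. It is algebraically closed, because the roots of monic polynomials of fixed degree with moderate coefficients are moderate. For $f\in\HG$, the functions $f(z_\nu+t)$ have moderate bounds on each ball. Their Taylor coefficients define a ring homomorphism
\begin{equation}
\theta:\HG\to\hL=\K[[t]].
\end{equation}
We have $\theta(e^{\lambda z})\in\K^\times e^{\lambda t}$, and $\theta(q)\neq0$ for each polynomial $q\neq0$. Hence $\theta$ takes its values in the ring $G$ of Theorem \ref{flat}. We regard $\hL$ as an $\HG$-module through $\theta$. For a tuple $f$, we write $\theta(f)$ for the ideal generated by its image.

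Let $f=(f_1,\dots,f_s)$ be a tuple in $\HG$, let $k\geq1$, and put $d=\max(n-k+1,0)$. For $N\geq0$ consider the linear map
\[
\bigl(\C[t]/(t)^{N+1}\bigr)^s\to\C[t]/(t)^{N+1},\qquad(a_j)\mapsto\sum_ja_j(t)f_j(z+t).
\]
Its matrix in the monomial bases has entries in $\HG$. Let $D_N(f,k)$ be the family of its minors of size $\binom{N+n}{n}-\binom{N+d}{d}+1$.

\begin{lem}\label{uniform}
There is an $N_0$, depending only on $f$ and $k$, with the following property. At any asymptotic point, $\hgt\theta(f)\geq k$ if and only if some member of $\bigcup_{N\leq N_0}D_N(f,k)$ is not negligible along $z_\nu$.
\end{lem}

\begin{proof}
All members of $D_N(f,k)$ are negligible if and only if
\[
\dim_\K\hL/\bigl(\theta(f)+(t)^{N+1}\bigr)\geq\tbinom{N+d}{d}.
\]
If $\hgt\theta(f)<k$, then $\hL/\theta(f)$ is nonzero of dimension at least $d$. The inequality then holds for all $N$, by Noether normalization of the associated graded ring. If $\hgt\theta(f)\geq k$, it fails for large $N$. It remains to bound $N$.

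Write $qf_j=p_j$ with $q\in\C[z]\setminus\{0\}$ and $p_j\in\AG$. Let $t^\alpha$ be the lowest monomial of $\theta(q)$ in the degree-lexicographic order. There are finitely many possibilities for $\alpha$. Comparing the coefficients of $t^{\alpha+\beta}$ in $\theta(q)\theta(f_j)=\theta(p_j)$, one computes the coefficients of $\theta(f_j)$ recursively, dividing only by the coefficient of $t^\alpha$ in $\theta(q)$. They are therefore the values in $\K$ of elements of $\AG[1/\partial^\alpha q]$ which depend on the asymptotic point only through $\alpha$. The same is true of the minors. Since $\AG[1/\partial^\alpha q]$ is Noetherian, finitely many of these minors generate the ideal generated by all of them.
\end{proof}

\begin{defn}
For a complex $\PP_\bullet$ over $\HG$, choose $N_0$ as in the above proof for all pairs $(f^{(k)},k)$. Then $\Delta$ is the tuple of all products $\delta_1\cdots\delta_l$ with $\delta_k\in\bigcup_{N\leq N_0}D_N(f^{(k)},k)$.
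\end{defn}

\begin{prop}\label{meaning}
The complex $\PP_\bullet$ is exact on $\mathbf{E}$ if and only if $\Delta$ has no zero. Moreover, the following are equivalent:
\begin{enumerate}
\item \eqref{D} holds;
\item $\hgt\theta(f^{(k)})\geq k$ for all $k$ at every asymptotic point;
\item $\PP_\bullet\otimes\hL$ is acyclic at every asymptotic point.
\end{enumerate}
\end{prop}

\begin{proof}
Consider one asymptotic point. By Theorem \ref{BE} and Lemma \ref{uniform}, the properties in (2) and (3) both mean that $|\Delta(z_\nu)|$ is not negligible, that is, that $1/|\Delta(z_\nu)|$ is moderate. The equivalence now follows from Lemma \ref{test}. Constant sequences show that $\Delta(a)\neq0$ if and only if $\PP_\bullet\otimes\C[[z-a]]$ is acyclic. By duality, this is exactness on $\C[x]e^{ax}$.
\end{proof}

\begin{rem}
Suppose that $\PP_\bullet$ has entries in $\AG$. Then so does $\Delta$, which defines an algebraic subset $Y$ of $\C^n\times\Hom(\Gamma,\C^\times)$. By the same proof, $Y$ consists of the pairs $(a,\chi)$ for which the substitution $z\mapsto a+t$, $e^{\lambda z}\mapsto\chi(\lambda)e^{\lambda t}$ gives a complex over $\C[[t]]$ that is not acyclic. By the Nullstellensatz, one may replace $\Delta$ in \eqref{D} by any system of equations of $Y$.
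\end{rem}

\begin{ex}
Let $1,\alpha,\beta\in\R$ be linearly independent over $\mathbb{Q}$, and consider the Koszul complex of
\[
P_1=e^{z_1}+1,\qquad P_2=e^{\alpha z_1}-1+z_2(e^{\beta z_1}-1).
\]
Here $Y$ has the equations $e^{z_1}+1$, $e^{\alpha z_1}-1$, $e^{\beta z_1}-1$. Hence the system $P_1u=v_1$, $P_2u=v_2$ is solvable in $C^\infty(\R^2)$ for all smooth data with $P_2v_1=P_1v_2$ if and only if there are $c,C>0$ such that
\[
\operatorname{dist}(q\alpha,2\Z)+\operatorname{dist}(q\beta,2\Z)\geq cq^{-C}\quad\text{for all odd }q>0.
\]
\end{ex}

\section{Division with bounds}\label{division}

We first divide locally. Let $A(z,r)$ be the Banach space of bounded holomorphic functions on the ball $B(z,r)$.

\begin{lem}\label{homotopy}
Let $f$ be a tuple in $\HG$ with $\hgt\theta(f)\geq k$ at every asymptotic point. For each multiplier $m_0$ there is a multiplier $m\geq m_0$ with the following property. For each $z$ there are linear maps
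\[
H_z:\Kos^j\bigl(A(z,1/m_0(z))\bigr)\to\Kos^{j-1}\bigl(A(z,1/m(z))\bigr)\qquad(j\leq k)
\]
of norm at most $m(z)$ such that, for $h$ of degree $j<k$,
\begin{equation}\label{homformula}
h=f\wedge H_zh+H_z(f\wedge h)\quad\text{on }B(z,1/m(z)).
\end{equation}
\end{lem}

\begin{proof}
If a value of $m(z)$ works at $z$, so does any larger one. Define $m(z)$ as twice the infimum of the values $\geq m_0(z)$ that work. By Lemma \ref{test}, it suffices to construct $H_{z_\nu}$ with moderate bounds at a given asymptotic point. If $\theta(f)$ is the unit ideal, some $1/f_j$ has a moderate bound on a ball about $z_\nu$ whose radius has moderate inverse. We then contract with the $j$-th dual basis vector and divide by $f_j$.

Otherwise $k\leq n$. For generic complex linear coordinates $t=(t',t'')\in\C^k\times\C^{n-k}$, the ideal $\theta(f)+(t'')$ contains $t_1^N,\dots,t_k^N$ for some $N\geq1$. Hence there are combinations
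\[
v_i(t)=\sum_ja_{ij}(t')f_j(z_\nu+t)\qquad(1\leq i\leq k),
\]
where the $a_{ij}$ are polynomials of degree at most $N$ with moderate coefficients, such that the coefficients of $t'^\alpha$, $|\alpha|\leq N$, in $v_i-t_i^N$ are negligible. Let $M_\nu\geq m_0(z_\nu)$ be a moderate bound for the sum of the absolute values of all Taylor coefficients of $v_i-t_i^N$. Put $r=\eta/M_\nu$, where $\eta>0$ is a small constant. Let $\mathcal{L}$ be the Banach algebra of power series with the norm
\[
\Bigl\|\sum c_{\alpha\beta}t'^\alpha t''^\beta\Bigr\|=\sum|c_{\alpha\beta}|\,r^{|\alpha|+(N+1)|\beta|}.
\]
With $u_i=(t_i/r)^N$ we have $\|v_i/r^N-u_i\|\leq2\eta$.

Consider the Koszul complex over $\mathcal{L}$ of $(u_1,\dots,u_k,0,\dots,0)$, with $s$ zeros, equipped with the $\ell^1$ norm. Let $\omega_J$ be its exterior basis. The differential $d_0$ preserves the multidegree $\gamma=\alpha-N\sum_{i\in J,\,i\leq k}\mathbf{e}_i$ of $t^\alpha\omega_J$. On the part of multidegree $\gamma$, take the least $i\leq k$ with $\gamma_i\geq0$, and let $\kappa$ be contraction with the dual of $\omega_i$ followed by division by $u_i$. If there is no such $i$, put $\kappa=0$; this happens only in degrees $\geq k$. Thus $\|\kappa\|\leq1$, and $d_0\kappa+\kappa d_0=1$ in degrees $<k$.

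Put $\eta'=\eta/(1+\|f(z_\nu+\cdot)\|)$, and let $d_1$ be the Koszul differential of the tuple $(v/r^N,\eta'f(z_\nu+\cdot))$. If $\eta$ is small, the chain map $\Theta=d_1\kappa+\kappa d_1$ satisfies $\|\Theta-1\|\leq1/2$ in degrees $<k$. So $\kappa_1=\Theta^{-1}\kappa$ satisfies $d_1\kappa_1+\kappa_1d_1=1$ in these degrees.

The maps $\iota:x\mapsto((a_{ij})x/r^N,\eta'x)$ and $\pi:(y,x)\mapsto x/\eta'$ carry $f(z_\nu+\cdot)$ to the new tuple and back. They induce maps of Koszul complexes with moderate norms, and $\pi\iota=1$. Put $H_{z_\nu}=\pi\kappa_1\iota$. For small $\eta$ and a small constant $c>0$, the restrictions
\[
A(z_\nu,1/m_0(z_\nu))\to\mathcal{L}\to A(z_\nu,cr^{N+1})
\]
are uniformly bounded. Since $1/r$ is moderate, the lemma follows.
\end{proof}

To glue, we use \v{C}ech cochains on small balls. A \emph{$q$-cochain} is given by a multiplier $m$ and a family of holomorphic functions $h_{z_0\cdots z_q}$ on $B(z_0,1/m(z_0))$, indexed by all $z_0\in\C^n$ and all $z_1,\dots,z_q$ in this ball. Two cochains are identified if they agree after passing to a larger multiplier. They form an $\HG$-module $\widetilde{C}^q$. Let $C^q$ be the submodule of cochains having a representative with $|h_{z_0\cdots z_q}|\leq e^{\phi(z_0)}$ for some weight $\phi$. The usual coboundary is defined after enlarging $m$, and it preserves $C^\bullet$.

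\begin{lem}\label{cech}
The following sequences are exact:
\[
0\to\PW\to C^0\to C^1\to\cdots,\qquad0\to\OO(\C^n)\to\widetilde{C}^0\to\widetilde{C}^1\to\cdots.
\]
\end{lem}

\begin{proof}
Define $C^{q,p}$ like $C^q$, using $(0,p)$-forms $h$ such that $h$ and $\bar\partial h$ have $L^2$ norm at most $e^{\phi(z_0)}$ on the ball. Let $W^p$ be the space of $(0,p)$-forms $h$ on $\C^n$ with $e^{-\phi}h,\ e^{-\phi}\bar\partial h\in L^2$ for some weight $\phi$.

By \cite[Theorem 4.4.2]{Ho}, a $\bar\partial$-closed form $h$ of type $(0,p)$, $p\geq1$, on a pseudoconvex open set can be written as $\bar\partial u$ with
\[
\int|u|^2e^{-\psi}(1+|z|^2)^{-2}\leq\int|h|^2e^{-\psi},
\]
where $\psi$ is any given plurisubharmonic function. Apply this on $\C^n$, and on the balls translated to the origin, and use the mean value inequality. It follows that $W^\bullet$ is a resolution of $\PW$ and that $C^{q,\bullet}$ is a resolution of $C^q$. By the double complex argument, it remains to show that $0\to W^p\to C^{0,p}\to C^{1,p}\to\cdots$ is exact.

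Let $h\in C^{q,p}$ be a cocycle, and let $m$ be a multiplier for which $h$ is defined and the cocycle identity holds. Put $m_1(z)=4\sup_{B(z,1)}m$. There is a smooth partition of unity $\{\chi_i\}$ with $\supp\chi_i\subset B(a_i,1/m_1(a_i))$ such that $\sum_i|d\chi_i(z)|$ and the number of $a_i$ in $B(z,1)$ are bounded by a multiplier. To obtain it, take a partition formed by the lattice translates of one test function. Multiply each member by the same partition rescaled by a large constant times the supremum of $m_1$ near the support of that member.

The cochain $\sum_i\chi_ih_{a_iz_0\cdots z_{q-1}}$ is defined for the multiplier $m_1$. It belongs to $C^{q-1,p}$, or to $W^p$ if $q=0$, and its coboundary is $h$. The second sequence is treated in the same way, with smooth forms and no bounds.
\end{proof}

\begin{thm}\label{DWB}
If \eqref{D} holds, then $\PP_\bullet\otimes\PW$ is acyclic and
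\begin{equation}\label{DWBeq}
\PW^{1\times r_0}\cap\bigl(\OO(\C^n)^{1\times r_1}\PP_1\bigr)=\PW^{1\times r_1}\PP_1.
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{meaning}, Lemma \ref{homotopy} applies to $f=f^{(k)}$. Take $h\in\Kos^j(\widetilde{C}^q)$ with $j<k$. Choose a multiplier $m_0$ for which $h$ is defined and each of its components is bounded, and apply $H_{z_0}$ to $h_{z_0\cdots z_q}$. This operation preserves bounds by weights. Hence \eqref{homformula} gives
\[
H^j(f;C^q)=H^j(f;\widetilde{C}^q/C^q)=0\qquad(j<k).
\]
By Lemma \ref{cech}, $C^\bullet$ and $\widetilde{C}^\bullet/C^\bullet$ are right resolutions of $\PW$ and $\OO(\C^n)/\PW$. Dimension shifting gives $H^j(f;\PW)=H^j(f;\OO(\C^n)/\PW)=0$ for $j<k$.

By Theorem \ref{BE}, both $\PP_\bullet\otimes\PW$ and $\PP_\bullet\otimes(\OO(\C^n)/\PW)$ are acyclic. The second fact implies that $H_0(\PP_\bullet\otimes\PW)\to H_0(\PP_\bullet\otimes\OO(\C^n))$ is injective, which is \eqref{DWBeq}.
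\end{proof}

\section{Ehrenpreis-Malgrange type theorems for arbitrary lags}\label{EM}

We use the closed range theorem: a continuous linear map of Fr\'echet spaces has closed range if and only if its transpose has weak$^*$ closed range. We put $\PP_{l+1}=0$.

\begin{proof}[\bf Proof of Theorem \ref{main}: sufficiency of (D), and (3)]
Assume \eqref{D}. Suppose that $h\in\PW^{1\times r_0}$ annihilates all exponential polynomial solutions of $\PP_1\mathbf{u}=0$. By duality, $h\in\C[[z-a]]^{1\times r_1}\PP_1$ for every $a$. By the faithful flatness of completion and Cartan's Theorem B, $h\in\OO(\C^n)^{1\times r_1}\PP_1$. Hence $h\in\PW^{1\times r_1}\PP_1$ by \eqref{DWBeq}.

Thus $\PW^{1\times r_1}\PP_1$ is the annihilator of these solutions. In particular it is weak$^*$ closed, and the density statement follows from the Hahn-Banach theorem. The ranges of the other maps $\times\PP_k$ are kernels by Theorem \ref{DWB}, so they are weak$^*$ closed too. Therefore each $\PP_k$ has closed range on $\FF(\Omega)$. This range is the annihilator of $\Ker(\times\PP_k)=\PW^{1\times r_{k+1}}\PP_{k+1}$, that is, $\Ker\PP_{k+1}$.

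Under the hypothesis of (3), condition \eqref{D} holds for $\OO(U)$ for every admissible $U\subset\C^n$. For $J\subset\{1,\dots,n\}$ let $U_J$ be the set of points of $\Omega+\sqrt{-1}\R^n$ whose $j$-th coordinate is not real for each $j\in J$. Each $U_J$ is a finite disjoint union of admissible sets, so $\PP_\bullet$ is exact on $\OO(U_J)$. By the purity of relative cohomology (\cite[Chapter 2]{KKK}) there is an exact sequence of $\HG$-modules
\[
0\to\OO(U_\emptyset)\to\bigoplus_{|J|=1}\OO(U_J)\to\cdots\to\bigoplus_{|J|=n}\OO(U_J)\to\mathcal{B}(\Omega)\to0.
\]
A complex which is exact on a module and on a submodule is exact on the quotient. Working from left to right, we obtain (3).
\end{proof}

For the converse, fix an asymptotic point. We say that a sequence of vectors $c_\nu$ of entire functions \emph{represents} $c\in\hL^{1\times r}$ if each Taylor coefficient of $c_\nu(z_\nu+t)$ is moderate and its class is the corresponding coefficient of $c$. Flatness is used in the following lemma.

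\begin{lem}\label{lift}
Suppose that $H_j(\PP_\bullet\otimes\hL)\neq0$ for some $j\geq1$. Then some cycle $c\in\hL^{1\times r_j}$ which is not a boundary is represented by vectors $c_\nu$ with
\begin{equation}\label{approx}
|c_\nu(z)|\leq\gamma_\nu\rho(z)^A,\qquad|c_\nu(z)\PP_j(z)|\leq\gamma'_\nu\rho(z)^A\qquad(z\in\C^n),
\end{equation}
where $A$ is a constant, $\gamma_\nu$ is moderate and $\gamma'_\nu$ is negligible.
\end{lem}

\begin{proof}
By Theorem \ref{flat}, the cycles are generated by those with entries in $G$, so one of the latter is not a boundary. After multiplication by a unit of $\Lambda$, it takes the form $c=\sum_i\xi_ib_i(t)$ with $\xi_i\in\K$ and $b_i\in\HG^{1\times r_j}$. Choose representatives $\xi_{i\nu}$ and put $c_\nu(z)=\sum_i\xi_{i\nu}b_i(z-z_\nu)$. The first estimate follows from $\rho(z-z_\nu)\leq\rho(z)\rho(z_\nu)$.

Let $q$ be a common polynomial denominator of the entries of $\PP_j$. Then $(qc_\nu\PP_j)(z_\nu+t)$ is a combination, with moderate coefficients, of finitely many fixed $\C$-linearly independent vectors over $\HG$. Their Taylor series remain linearly independent over $\K$, and the combination represents $0$. So the coefficients are negligible, and \eqref{malgrange} gives the second estimate.
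\end{proof}

We need some more notation. Given $\delta>0$, take $\phi=h_K+C\log(2+|z|)$ as in \eqref{saturated}. Choose $x_\nu\in K$ with $\Real(x_\nu z_\nu)=h_K(z_\nu)$, and put $E_\nu(z)=e^{x_\nu(z-z_\nu)}$. For vectors $h_\nu$ over $\PW$ and $a\in\R$, write $h_\nu\prec a$ if there is a weight $\psi$, independent of $\nu$, with
\[
|h_\nu(z)|\leq\exp\bigl(\psi(z)-h_K(z_\nu)+aT_\nu\bigr)\qquad(z\in\C^n).
\]
This relation has the following properties.
\begin{itemize}
\item[(a)] $E_\nu\prec0$, and multiplication by a fixed matrix over $\HG$ preserves $\prec a$.
\item[(b)] If $h_\nu\prec a$, each Taylor coefficient of $h_\nu/E_\nu$ at $z_\nu$ is bounded by $e^{(a+2\delta)T_\nu}$.
\item[(c)] Suppose that multiplication by a matrix over $\HG$ has weak$^*$ closed range on vectors over $\PW$. If $h_\nu\prec a$ lies in this range, it has preimages $b_\nu\prec a$.
\end{itemize}
Property (a) is clear, and (b) follows from \eqref{saturated} and Cauchy's estimates. For (c), consider the Banach space of those $h$ in the range for which $\sup|h|e^{-\psi}<\infty$. Let $\phi_i$ be a cofinal sequence of weights. For each $i$, the elements having a preimage bounded by $e^{\phi_i}$ form an absolutely convex subset, which is closed by Montel's theorem. These subsets cover the space, so one of them contains a ball about $0$ by Baire's theorem.

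\begin{proof}[\bf Proof of Theorem \ref{main}: necessity in (1)]
Assume that $\PP_\bullet$ is exact on $\FF(\Omega)$. Then $\PP_\bullet\otimes\PW$ is acyclic and all its maps have weak$^*$ closed range. If \eqref{D} fails, Proposition \ref{meaning} gives an asymptotic point and a $j\geq1$ with $H_j(\PP_\bullet\otimes\hL)\neq0$. Take $c$ and $c_\nu$ from Lemma \ref{lift}.

By Krull's intersection theorem, there is a $\K$-linear functional $\ell$, depending on finitely many Taylor coefficients, which vanishes on the boundaries and has $\ell(c)=1$. Lift it to functionals $\ell_\nu$ on jets at $z_\nu$ with moderate coefficients. The finitely many coefficients of the functional $b\mapsto\ell_\nu(b\PP_{j+1})$ are negligible. Choose $\varepsilon>0$ so that they and $\gamma'_\nu$ are bounded by $e^{-\varepsilon T_\nu}$, and then take $\delta=\varepsilon/4$.

By \eqref{approx}, $E_\nu c_\nu\prec\delta$ and $E_\nu c_\nu\PP_j\prec-\varepsilon$. By (c), there are $c'_\nu\prec-\varepsilon$ with $c'_\nu\PP_j=E_\nu c_\nu\PP_j$. Put $\tilde c_\nu=E_\nu c_\nu-c'_\nu$. In view of (b),
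\begin{equation}\label{truecycle}
\tilde c_\nu\PP_j=0,\qquad\tilde c_\nu\prec\delta,\qquad\tilde c_\nu/E_\nu\text{ represents }c.
\end{equation}
By acyclicity and (c), $\tilde c_\nu=b_\nu\PP_{j+1}$ with $b_\nu\prec\delta$. Then (b) gives
\[
\ell_\nu(\tilde c_\nu/E_\nu)=\ell_\nu\bigl((b_\nu/E_\nu)\PP_{j+1}\bigr)=O\bigl(e^{(3\delta-\varepsilon)T_\nu}\bigr).
\]
This is negligible, whereas its class is $\ell(c)=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main} (2)]
Assume that $\Ext^1_{\AG}(M,\FF(\Omega))=0$, and fix an asymptotic point. We have to show that $\PP_\bullet\otimes\hL$ is acyclic. Let $y=(y_1,\dots,y_g)$ be new variables, and let $\PP_k(y)$ be obtained from $\PP_k$ by the substitution $e^{\lambda_iz}\mapsto(1+y_i)e^{\lambda_iz}$.

This substitution, followed by $\theta$, identifies $\hL[[y]]$ with the completion of $\K\otimes\AG$ at a maximal ideal. So $\hL[[y]]$ is flat over $\AG$, and $\PP_\bullet(y)$ resolves a finitely generated $\hL[[y]]$-module. The homology of $\PP_\bullet\otimes\hL$ is the Koszul homology of $y$ on this module. It therefore vanishes in all positive degrees if it vanishes in degree one (\cite[Theorem 16.5]{Mat}).

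Suppose that it does not, and take $c$ and $c_\nu$ from Lemma \ref{lift} with $j=1$. Then
\[
c\,\PP_1(y)\notin(y)\,\hL[[y]]^{1\times r_1}\,\PP_1(y).
\]
Indeed, if $c\PP_1(y)=c'\PP_1(y)$ with $c'\equiv0$ modulo $(y)$, then $c-c'$ is in the range of $\times\PP_2(y)$. Setting $y=0$ would show that $c$ is a boundary. So there is a functional $\ell$ which vanishes on this submodule and has $\ell(c\PP_1(y))=1$, and which depends only on the Taylor coefficients in $(t,y)$ of order less than some $p$.

Put $Q=(y)/(y)^p\subset\C[y]/(y)^p$, and let
\[
\Pi:\PW^{1\times r_1}\otimes Q\to\PW^{1\times r_0}\otimes Q
\]
be multiplication by $\PP_1(y)$. Lift $\ell$ to $\ell_\nu$. The coefficients of $\ell_\nu\circ\Pi$ are negligible. Choose $\varepsilon$ so that they and $\gamma'_\nu$ are bounded by $e^{-\varepsilon T_\nu}$, and put $\delta=\varepsilon/4$. Since $\PP_1$ has closed range, we obtain $\tilde c_\nu$ as in \eqref{truecycle}.

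The map $\Pi$ is the transpose of $\PP_1$ acting on $\FF(\Omega)\otimes Q^*$, which is an $\AG$-module through the substitution. This module has a finite filtration with quotients $\FF(\Omega)$, so $\Ext^1_{\AG}(M,\FF(\Omega)\otimes Q^*)=0$. Hence $\Pi$ has weak$^*$ closed range.

By our assumption and duality, $\tilde c_\nu$ lies in the weak$^*$ closure of $\PW^{1\times r_2}\PP_2$. The weak$^*$ continuous map $h\mapsto h(\PP_1(y)-\PP_1)$ sends $b\PP_2$ to $\Pi\bigl(b(\PP_2-\PP_2(y))\bigr)$. It follows that $\tilde c_\nu\PP_1(y)$, taken modulo $(y)^p$, is in the range of $\Pi$. By (a) and (c), it equals $\Pi(b_\nu)$ with $b_\nu\prec\delta$. Dividing by $E_\nu$ and applying $\ell_\nu$, we again get a negligible sequence whose class is $1$.
\end{proof}

\section{Rings of transcendence degree one}\label{one}

Let $\fp\subset\C[z]$ be a prime with zero set $W$. The $\lambda\in\Gamma$ for which $\lambda z$ is constant on $W$ form a direct summand of $\Gamma$. In this section $\Gamma'$ denotes a complement of it.

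\begin{lem}\label{fibre}
One has $\HG\otimes_{\C[z]}k(\fp)=k(\fp)[\Gamma']$. At any asymptotic point, $\theta$ embeds this ring in $k(\fQ_0)$ for each minimal prime $\fQ_0$ over $\theta(\fp)\hL$. Elements of $\HG$ which are algebraically dependent over $\C(z)$ have images which are algebraically dependent over $k(\fp)$.
\end{lem}

\begin{proof}
Let $qf=p\in\AG$, and take $\alpha$ of minimal length with $\partial^\alpha q\notin\fp$. Leibniz' rule gives $(\partial^\alpha q)f\equiv\partial^\alpha p$ modulo $\fp\HG$. Also, if $\lambda z-c\in\fp$, then $e^{\lambda z}-e^c\in(\lambda z-c)\HG\subset\fp\HG$. Thus $k(\fp)[\Gamma']\to\HG\otimes k(\fp)$ is surjective.

Suppose that $\theta(\fp)\hL$ is a proper ideal, as happens for a constant sequence in $W$. Since $W$ remains reduced and irreducible over $\K$, the ideal $\theta(\fp)\Lambda$ is a prime of height $\codim W$ lying over $\fp$. It contains $\lambda t$ exactly when $\lambda z$ is constant on $W$. By Lemma \ref{height}, the composite $k(\fp)[\Gamma']\to\HG\otimes k(\fp)\to k(\fQ_0)$ is injective. This proves the first two assertions.

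Finally, let $\sum_\beta q_\beta(z)f^\beta=0$ be a nontrivial relation. Take $\alpha$ of minimal length such that some $\partial^\alpha q_\beta\notin\fp$. Then $\sum_\beta(\partial^\alpha q_\beta)f^\beta\in\fp\HG$.
\end{proof}

\begin{lem}\label{zeros}
Let $f$ be a tuple in $\HG$ of transcendence degree at most one over $\C(z)$. Suppose that it generates a proper ideal $I$ of $k(\fp)[\Gamma']$. If $I=0$, then $f$ vanishes on $W$. If $I\neq0$, the zero set of $f$ in $W$ is nonempty and has dimension at least $\dim W-1$.
\end{lem}

\begin{proof}
Identities in $\HG\otimes k(\fp)$ hold as identities of functions on a nonempty Zariski open subset of $W$. This settles the case $I=0$.

Let $I\neq0$. By Lemma \ref{fibre}, the normalization of $k(\fp)[f]$ is a Dedekind domain or a field. It is contained in the factorial ring $k(\fp)[\Gamma']$. So $I$ is the extension of an invertible ideal, and it is therefore principal. A generator $h=\sum_\lambda b_\lambda e^{\lambda z}$, with $\lambda\in\Gamma'$ and $b_\lambda\neq0$, is not a unit and so has at least two terms. Choose a smooth nonempty Zariski open set $W^\circ\subset W$ on which the $b_\lambda$ are regular without zeros and the $f_j$ are holomorphic multiples of $h$. It suffices to find a zero of $h$ in $W^\circ$.

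Take an irreducible algebraic curve in $W^\circ$ through two general points, and let $C$ be its normalization. The differences $(\lambda-\lambda')z$ of the exponents of $h$ are nonconstant on $C$. Note that an identity
\begin{equation}\label{impossible}
d\bigl((\lambda-\lambda')z\bigr)=db/b,\qquad b\in\C(C)^\times,
\end{equation}
is impossible, since its left side has a multiple pole. Differentiating a shortest linear relation, we deduce that the exponentials occurring in $h$ are linearly independent over $\C(C)$.

Suppose that $h$ has no zero on $C$. In a local coordinate $u$ at a puncture, $h=u^pe^{v(u)}$ with $\Real v\leq|u|^{-A}$ for some $A$ and small $u$. So $v$ is meromorphic at $u=0$, and $dh/h$ is a rational differential on $C$. By linear independence, $dh/h=db_\lambda/b_\lambda+d(\lambda z)$ for each exponent $\lambda$. Subtracting two of these identities gives \eqref{impossible}.
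\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{trdeg}]
(1)$\Rightarrow$(2). Let $\PP_\bullet$ be exact on $\mathbf{E}$, and put $f=f^{(k)}$. By Theorem \ref{BE}, the zero set of $f$ is empty or has codimension at least $k$. At an asymptotic point, let $\fQ\supset\theta(f)$ be a prime and put $\fp=\C[z]\cap\theta^{-1}(\fQ)$. The map $\HG\otimes k(\fp)\to k(\fQ)$ annihilates $f$, so the ideal $I$ of Lemma \ref{zeros} is proper. Moreover, $\fQ$ contains a minimal prime $\fQ_0$ over $\theta(\fp)\hL$, and $\hgt\fQ_0=\codim W$.

If $I=0$, Lemma \ref{zeros} gives $\hgt\fQ\geq\codim W\geq k$. If $I\neq0$, then $\fQ\neq\fQ_0$ by Lemma \ref{fibre}, and Lemma \ref{zeros} gives $\hgt\fQ\geq\codim W+1\geq k$. By Proposition \ref{meaning}, \eqref{D} holds for $\FF=C^\infty,\OO$ and all admissible $\Omega$. Hyperfunctions are then treated as in the proof of Theorem \ref{main} (3).

(2)$\Rightarrow$(3) is trivial.

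(3)$\Rightarrow$(1). Suppose that $f_1,f_2\in R$ are algebraically independent over $\C(z)$. We may assume that they lie in $\AG$, so that they are Laurent polynomials in $w_i=e^{\lambda_iz}$. Choose $z^0$ at which their Jacobian matrix in $w$ has generic rank two. Choose $v\in\R^n$ such that the numbers $\alpha_i=\lambda_iv$ are linearly independent over $\mathbb{Q}$. On the line $z=z^0+\tau v$ we have
\[
f_j=P_j(\tau,e^{\alpha\tau}),\qquad P_j\in\C[\tau,w_1^{\pm1},\dots,w_g^{\pm1}],
\]
and $\tau,f_1,f_2$ are algebraically independent there. We shall find rational functions $R_1,R_2$ of $\tau$ such that $(f_1,f_2)$ comes extremely close to $(R_1,R_2)$ without ever being equal to it.

Write $P_1=\sum_\beta p_\beta(\tau)w^\beta$, fix $\beta_0\neq0$ with $p_{\beta_0}\neq0$, and let $Z$ be the zero set of $p_{\beta_0}$. Choose $\kappa\in\Z^g$ such that $\kappa\beta_0>\deg p_{\beta_0}$, and $\kappa\beta\neq0$ for all $\beta\neq0$ occurring in $P_1$. For $a\in Z$ put $a^*=2c-\bar a$, where the real number $c$ exceeds $\Real a$ for all $a\in Z$. We choose $c$ so that neither $f_1-p_0$ nor any nonzero $p_\beta$ vanishes at any $a^*$. Put
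\[
b(\tau)=\prod_{a\in Z}\frac{\tau-a^*}{\tau-a},\qquad R_j^w(\tau)=P_j\bigl(\tau,w_1b(\tau)^{\kappa_1},\dots,w_gb(\tau)^{\kappa_g}\bigr).
\]
For $w$ outside a hypersurface, $R_1^w$ has a pole at each $a\in Z$. At each $a^*$ it then has either a pole or the value $p_0(a^*)\neq f_1(a^*)$.

For the remaining $\tau$ consider the analytic set
\[
X=\{(\tau,w)\mid R^w_1(\tau)=f_1(\tau),\ R^w_2(\tau)=f_2(\tau)\}.
\]
We claim that $\dim X<g$. On a component of dimension at least $g$, the function $\tau$ would be nonconstant, because $p_{\beta_0}(\tau)\neq0$. Such a component would consist of critical points of the dominant rational map $(\tau,w)\mapsto(\tau,R_1^w(\tau),R_2^w(\tau))$, since $X$ has codimension two at regular points. An arc of the curve $(\tau,f_1,f_2)$ would then consist of critical values. These lie in a proper algebraic subset of $\C^3$, which contradicts algebraic independence.

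Hence the projection of $X$ to the $w$-space lies in countably many complex submanifolds of dimension less than $g$. It meets the real torus $\mathbb{T}=\{|w_i|=e^{c\alpha_i}\}$ in a meagre set.

On the line $\tau=c+\sqrt{-1}s$ we have $|b|=1$, and $b\to1$ as $s\to\infty$. By Kronecker's theorem, the points $w(s)=(e^{\alpha_i\tau}b(\tau)^{-\kappa_i})_i$ with $s>N$ are dense in $\mathbb{T}$ for each $N$. By Baire's theorem, there is a $w\in\mathbb{T}$, outside all the exceptional sets above, such that $|w-w(s)|<e^{-s^2}$ for arbitrarily large $s$.

Extend $\tau$ to an affine function on $\C^n$, and let $q_j(\tau)$ be the reduced denominator of $R_j^w$. Let $h$ be the tuple formed by the two functions $q_j(f_j-R_j^w)\in R$ and by $n-1$ affine equations of the line. It has no zero, so its Koszul complex is exact on $\mathbf{E}$. On the other hand, $|h|\leq s^Ce^{-s^2}$ at a sequence of points with $|z|=O(s)$ and $s\to\infty$. Every multiplier is at most $e^{C(1+|z|)}$ for some $C$. By Lemma \ref{test}, there is an asymptotic point at which $h(z_\nu)$ is negligible. There $\hgt\theta(h)\leq n$, while $h=f^{(n+1)}$ up to signs. By Proposition \ref{meaning} and Theorem \ref{main}, the complex is not exact on $\FF(\Omega)$.
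\end{proof}

\begin{rem}
For a ring $R$ as in Theorem \ref{trdeg} of transcendence degree at least two, and $\FF=C^\infty$ or $\OO$, the two assertions of Theorem \ref{MHthm} never hold together. They would make the operator $u\mapsto(h_ju)_j$ injective with closed range. Its transpose would then be surjective, so that $e^{xz}=\sum b_jh_j$ with $b_j\in\PW$ for $x\in\Omega$. This contradicts the smallness of $h$.
\end{rem}

\begin{proof}[\bf Proof of Corollary \ref{lags}]
Let $D$ be the principal ideal domain $\C(z_1)[\mu]$, and put $A=D\cap\OO(\C)$. The argument also applies to $D=\C(z_1)[e^{\pm z_1}]$, where it gives Theorem \ref{MHthm}.

We first check that $A$ is a B\'ezout domain. Let $f_1,\dots,f_s\in A$ generate the ideal $hD\neq0$ of $D$. The order of $h$ equals the minimum of the orders of the $f_j$ at all but finitely many points. After multiplying $h$ by a rational function, this holds everywhere. Then $h$ and the $f_j/h$ lie in $A$. The $f_j/h$ have no common zero, and the ideal they generate in $A$ contains a nonzero polynomial. Since $A/(z_1-a)A=\C$ for each $a$, this ideal is contained in no maximal ideal. So the $f_j$ generate $hA$.

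We now argue as in \cite[\S3]{MH}. A polynomial ring over a B\'ezout domain is coherent (\cite[Corollary 7.3.4]{G}) and has finite weak dimension, and its finitely generated projective modules are free (\cite{LS}). Hence every matrix over $R=A[z_2,\dots,z_n]$ begins a finite free resolution. The torsion free $A$-module $\C[[z_1-a_1]]$ is flat, so both maps
\[
R\to\C[[z_1-a_1]][z_2,\dots,z_n]\to\C[[z-a]]
\]
are flat. The resolution is therefore exact on $\mathbf{E}$, and Theorems \ref{trdeg} and \ref{main} apply.
\end{proof}

Finally, \cite[\S3]{MH} proves that $\OO(\C^n)$ is flat over $\mathcal{H}$ and asks whether it is faithfully flat.

\begin{cor}
The ring extension $\mathcal{H}\subset\OO(\C^n)$ is faithfully flat.
\end{cor}

\begin{proof}
Let $\mathfrak{m}$ be a maximal ideal of $\mathcal{H}$. By Lemma \ref{zeros} with $\fp=\mathfrak{m}\cap\C[z]$, every finite tuple in $\mathfrak{m}$ has a zero. Hence $\mathfrak{m}\OO(\C^n)\neq\OO(\C^n)$.
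\end{proof}

\end{document}
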